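\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\d{\mathrm{d}}
\def\e{\epsilon}
\def\pa{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\bf A black hole without antipodal singularity in the Levi-Civita--Bertotti--Robinson universe, and its ultrarelativistic boost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Alekseev--Garc\'{\i}a black hole in the Levi-Civita--Bertotti--Robinson (LCBR) universe has a negative-mass singularity at its antipode, and its ultrarelativistic limit contains two null particles of opposite energies. We remove the negative-energy source from both spacetimes. For every positive mass parameter we construct a static Einstein--Maxwell solution with a regular horizon, no antipodal singularity and no conical singularities. One end is asymptotically LCBR. The other is singular, and recedes to infinite distance as the mass tends to zero. Boosting this solution to the speed of light gives, in closed form, an impulsive wave whose spherical front carries a single particle of positive energy. The spacetime is exactly LCBR ahead of the front and contracts behind it, as positivity of the energy requires. Away from the particle the convergence is strong enough for the nonlinear field equations to pass to the limit. We also give one-particle shock waves on the extremal Reissner--Nordstr\"om horizon.
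\end{abstract}

\section{Introduction}

The gravitational field of a massless particle in flat space was found by Aichelburg and Sexl \cite{AS} as the limit of a Schwarzschild black hole with increasing speed and fixed energy. Similar impulsive waves are known in (anti-)de~Sitter space \cite{HT} and on black hole horizons \cite{DtH,Sfetsos}.

The LCBR universe AdS$_2\times S^2$ behaves differently. Ortaggio and Astorino \cite{OA} boosted the black hole of Alekseev and Garc\'{\i}a \cite{AG} in this background and obtained a spherical front carrying two null particles, one of which has negative energy. This cannot be avoided within the known family of impulsive waves in the LCBR universe \cite{O02,OP02}, whose energy density is the Laplacian of a function on $S^2$ and so integrates to zero. Sfetsos met the same obstruction on the extremal Reissner--Nordstr\"om horizon \cite{Sfetsos}.

The negative-energy particle of \cite{OA} descends from a naked singularity at the antipode of the static black hole. Such singularities persist in the more recent non-extremal solutions. The charged black hole of \cite{Alekseev25} has one. The extension of the Kerr--Bertotti--Robinson metric \cite{PO} contains a naked ring, and its static limit is again the Alekseev--Garc\'{\i}a spacetime \cite{Zhou}. Cisterna \cite{Cisterna} has removed the antipodal singularity in five dimensions, using a second rotational Killing field which is not available in four.

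In this paper we construct a four-dimensional black hole that has neither an antipodal nor a conical singularity, and we show that its ultrarelativistic limit is the field of {\em one} particle of {\em positive} energy entering the LCBR universe. To our knowledge both solutions are new. The price is that only one of the two ends of the static spacetime is asymptotically LCBR, while the other is singular. The loss of one asymptotic region is to be expected from the known rigidity of AdS$_2\times S^2$ \cite{MMS,GG}, and we show that it is necessary in the class of metrics considered.

Three ingredients are taken from earlier work. The Alekseev--Garc\'{\i}a solution is the magnetization of a vacuum Weyl metric \cite{Barrientos,Cisterna}. Its Weyl coordinates are two-sheeted \cite{Zhou}, so that one rod produces both the horizon and the singularity \cite{Cisterna}. Finally, a Green function with a pole on only one sheet is known from the work of Sommerfeld and Hobson \cite{Sommerfeld,Hobson}. A rod built from this Green function makes the branch circle singular. The new step is to cancel that singularity exactly by two harmonic terms, one of which survives the boost and changes the geometry behind the front.

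Section~\ref{sec_static} presents the black hole and proves its regularity. The boost is performed in section~\ref{sec_boost}, where we also identify the source of the wave. Section~\ref{sec_disc} compares the result with \cite{OA} and treats the extremal Reissner--Nordstr\"om horizon. We set $G=c=1$ and, until section~\ref{sec_disc}, take the LCBR radius to be $b=1$.

\section{The static solution}
\label{sec_static}

\subsection{The line-element}

Let $\eta=\sinh z\in\mathbb R$ and $x=\cos\theta\in[-1,1]$, and let $\phi$ have period $2\pi$. We consider fields of the form
\begin{align}
 \d s^2&=\Lambda^2\left[-(1+\eta^2)\d t^2+e^{2\gamma}\left(\frac{\d\eta^2}{1+\eta^2}+\d\theta^2\right)\right]+\Lambda^{-2}\sin^2\theta\,\d\phi^2 , \label{metric}\\
 \Lambda&=\cosh\psi+x\sinh\psi , \qquad A_\phi=\frac{x\cosh\psi+\sinh\psi}{\Lambda}-1 , \label{Lambda}
\end{align}
where $\psi$ and $\gamma$ depend on $(\eta,x)$. The LCBR solution is $\psi=\gamma=0$. Define
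\be
 \varrho^2=(1+\eta^2)(1-x^2), \qquad \zeta=\eta x, \qquad D=\eta^2+x^2 ,
\ee
and put $\chi=\psi+\operatorname{artanh}x$ and $e^{2k}=e^{2\gamma}(1-x^2)/D$. Then
\be
 \d s^2=\cosh^2\!\chi\left[-\varrho^2\d t^2+e^{2k}(\d\varrho^2+\d\zeta^2)\right]+\frac{\d\phi^2}{\cosh^2\!\chi}, \qquad A_\phi=\tanh\chi-1 .
 \label{weylform}
\ee
Up to constant rescalings, this is the magnetic Harrison transform \cite{Ernst} of a vacuum Weyl metric with $g_{\phi\phi}=e^{-2\chi}$. It therefore solves the Einstein--Maxwell equations when Weyl's equations hold,
\be
 \chi_{\varrho\varrho}+\varrho^{-1}\chi_\varrho+\chi_{\zeta\zeta}=0, \qquad k_\varrho=\varrho(\chi_\varrho^2-\chi_\zeta^2), \qquad k_\zeta=2\varrho\chi_\varrho\chi_\zeta .
 \label{weyl}
\ee

The derivatives of any function $f$ in the two coordinate systems are related by
\be
 \frac{f_\varrho}{\varrho}=\frac{\eta f_\eta-xf_x}{D}, \qquad f_\zeta=\frac{x(1+\eta^2)f_\eta+\eta(1-x^2)f_x}{D} .
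 \label{chain}
\ee
Since $\operatorname{artanh}x$ is harmonic, the first of \eqref{weyl} becomes
\be
 {\cal L}\psi\equiv\left[(1+\eta^2)\psi_\eta\right]_\eta+\left[(1-x^2)\psi_x\right]_x=0 .
 \label{laplace}
\ee
It is convenient to work with $P=\psi_\zeta$ and $J=\psi_\varrho/\varrho$. Then \eqref{chain} and the rest of \eqref{weyl} give
\begin{align}
 \psi_\eta&=xP+\eta(1-x^2)J , \label{psieta}\\
 \gamma_\eta&=-2P-\eta(1-x^2)(P^2-\varrho^2J^2)+2x\varrho^2JP , \label{geta}\\
 \frac{\gamma_x}{1+\eta^2}&=2J+x(P^2-\varrho^2J^2)+2\eta(1-x^2)JP . \label{gx}
\end{align}
From $P_\varrho=\varrho J_\zeta$ and Laplace's equation $P_\zeta=-2J-\varrho J_\varrho$ one also finds
\be
 \left[(1-x^2)J\right]_x=\eta(1-x^2)J_\zeta-x(2J+\varrho J_\varrho)=P_\eta .
 \label{identity}
\ee
This identity will determine the profile of the wave.

The points $(\eta,x)$ and $(-\eta,-x)$ have the same Weyl coordinates $(\varrho,\zeta)$, and the two sheets meet at the circle ${\cal C}=\{\eta=x=0\}$. The Alekseev--Garc\'{\i}a solution is obtained by taking for $\psi$ the Schwarzschild rod potential
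\be
 \psi_S=-\frac12\int_{s_-}^{s_+}\frac{\d s}{R_s}, \qquad R_s^2=\varrho^2+(\zeta-s)^2, \qquad s_\pm=l\pm m, \qquad m>0 .
\ee
Since $R_s$ vanishes at both $(s,1)$ and $(-s,-1)$, the rod appears twice.

To keep only one copy we use the Sommerfeld--Hobson Green function
\be
 G_s=\frac{\sigma}{\pi R_s}, \qquad \cos\sigma=-\frac{x+\eta s}{\sqrt{(1+\eta^2)(1+s^2)}}, \qquad 0\le\sigma\le\pi ,
 \label{green}
\ee
for which $R_s=\sqrt{(1+\eta^2)(1+s^2)}\,\sin\sigma$. To check that it is harmonic, put $\eta=\tan a$. Then ${\cal L}(f\cos a)=\cos^3\!a\,(\Delta_{S^3}-1)f$, where $S^3$ has the metric $\d a^2+\cos^2\!a\,\d\Omega^2$ and $\d\Omega^2$ is that of the unit 2-sphere. On this $S^3$, $\sigma$ is the distance from the point $(-s,-1)$, and $\sigma/\sin\sigma$ is annihilated by $\Delta_{S^3}-1$. Moreover $\sigma/\sin\sigma$ is an analytic function of $\cos\sigma$ for $0\le\sigma<\pi$. Thus $G_s$ is singular only at $(s,1)$.

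We take
\be
 \psi=-\frac12\int_{s_-}^{s_+}\left[G_s-\frac{sh+x(1+\eta h)}{\pi(1+s^2)}\right]\d s , \qquad h=\frac\pi2+\arctan\eta .
 \label{psi}
\ee
Both $h$ and $x(1+\eta h)$ solve \eqref{laplace}. Their role is to cancel the poles at $\cal C$ produced by the denominators in \eqref{chain}. Indeed, writing $\sigma=\frac\pi2+\arctan[(x+\eta s)/R_s]$ and using $(\pa_\zeta+\pa_s)R_s=0$, one obtains
\begin{align*}
 \pa_\zeta G_s&=-\pa_sG_s+\frac{\eta+sx}{\pi(1+s^2)D} ,\\
 \varrho^{-1}\pa_\varrho G_s&=-\frac{\sigma-\sin\sigma\cos\sigma}{\pi R_s^3}+\frac{s\eta-x}{\pi(1+s^2)(1+\eta^2)D} ,\\
 \pa_\zeta\left[sh+x(1+\eta h)\right]&=h+\frac{\eta+sx}{D} ,\\
 \varrho^{-1}\pa_\varrho\left[sh+x(1+\eta h)\right]&=\frac{s\eta-x}{(1+\eta^2)D} .
\end{align*}
All terms containing $D$ cancel in \eqref{psi}, which leaves
\be
 P=\frac12\left(G_{s_+}-G_{s_-}\right)+\frac{\beta h}{2\pi}, \qquad J=\frac1{2\pi}\int_{s_-}^{s_+}\frac{\sigma-\sin\sigma\cos\sigma}{R_s^3}\,\d s ,
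 \label{PJ}
\ee
where $\beta=\arctan s_+-\arctan s_-\in(0,\pi)$. The ratio $(\sigma-\sin\sigma\cos\sigma)/\sin^3\sigma$ is also analytic in $\cos\sigma$ for $\sigma<\pi$. Hence $\psi$, $P$ and $J$ are smooth everywhere except on the rod
\be
 x=1, \qquad s_-\le\eta\le s_+ .
 \label{rod}
\ee
The right-hand sides of \eqref{geta} and \eqref{gx} therefore define a smooth closed one-form on the strip $\mathbb R\times[-1,1]$ with the rod removed. This set is simply connected, so they determine a smooth $\gamma$ up to a constant. As $\Lambda>0$, the metric is regular at $\cal C$, and the field equations hold there by continuity.

\subsection{Asymptotics}

For bounded $s$ and $x\le x_0<1$, the angle $\sigma$ stays away from $\pi$ for all $a\in[-\frac\pi2,\frac\pi2]$. It follows from \eqref{green} and \eqref{PJ} that
\be
 J=O\!\left(\frac{m}{(1+\eta^2)^{3/2}}\right), \qquad P=\frac{\beta h}{2\pi}+O\!\left(\frac{m}{(1+\eta^2)^{1/2}}\right),
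 \label{bounds}
\ee
uniformly in $\eta$ and for bounded $m$ and $l$. The same estimates hold after any number of $x$-derivatives. For large $|\eta|$ they hold up to $x=1$.

As $\eta\to-\infty$ we have $h=|\eta|^{-1}+O(|\eta|^{-3})$ and $\pi G_s=(\frac\pi2-\arctan s)|\eta|^{-1}+O(\eta^{-2})$. Thus $\psi=O(|\eta|^{-1})$, and the leading terms of $P$ cancel, so that $P=O(\eta^{-2})$. Then $\gamma_\eta=O(\eta^{-2})$ and $\gamma_x=O(|\eta|^{-1})$, and we fix the constant in $\gamma$ by
\be
 \gamma\to0 \qquad (\eta\to-\infty).
 \label{norm}
\ee
This end is asymptotically LCBR.

As $\eta\to+\infty$ we have instead $P\to\beta/2$, and
\be
 \psi=\tfrac12\beta\eta x+O(1), \qquad \gamma=-\tfrac18\beta^2\eta^2(1-x^2)+O(\eta).
\ee
At fixed $|x|<1$ this end lies at finite proper distance, and the invariant
\be
 F_{\mu\nu}F^{\mu\nu}=2\Lambda^{-4}e^{-2\gamma}(1-x^2)\left[(1+\eta^2)\chi_\eta^2+(1-x^2)\chi_x^2\right]
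\ee
diverges there. The end is thus singular, and it is not hidden by a horizon. For small $m$ the distortion becomes appreciable only at $\eta\sim1/m$, a proper distance of order $\ln(1/m)$ from the black hole. By contrast, the singularity of \cite{AG} remains at a distance close to $\pi$.

The growth of $\psi$ cannot be avoided in the class \eqref{metric}. With $y=z+i\theta$ one has $\zeta+i\varrho=\sinh y$, and the equations for $k$ read $k_y\cosh y=2i\varrho\chi_y^2$. If $\gamma$ is smooth at $\cal C$, then so is $k+\ln|\cosh y|$, which forces $\chi_y^2=-\frac14$ there. Hence $\psi_x$ must equal $0$ or $-2$ at $\cal C$. Suppose now that the only source of $\psi$ is the rod \eqref{rod}, and that $\psi$ is bounded at both ends. Then $\psi+\frac12\int G_s\d s$ is a bounded solution of \eqref{laplace}. Its Legendre modes of degree $n\ge1$ behave as $|\eta|^n$ or $|\eta|^{-n-1}$ at each end, so they decay at both and vanish by the maximum principle. It is therefore independent of $x$. By \eqref{green} this gives $\psi_x=-\beta/2\pi\in(-\frac12,0)$ at $\cal C$, and the metric is not smooth there.

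\subsection{Horizon and axes}
\label{subsec_horizon}

The angular part of \eqref{metric} equals $\Lambda^{-2}\d\Omega^2+(\Lambda^2e^{2\gamma}-\Lambda^{-2})\d x^2/(1-x^2)$. Since $\Lambda=e^{\pm\psi}$ at $x=\pm1$, it is smooth on the axis precisely when $\gamma\pm2\psi=0$ there. By \eqref{psieta} and \eqref{geta}, $\gamma\pm2\psi$ is constant on each axis segment. Condition \eqref{norm} thus makes the {\em entire} antipodal axis $x=-1$ regular, as well as the segment $x=1$, $\eta<s_-$.

Near the rod, set $W=\chi+\ln\varrho$ and $\nu=k+2\chi+\ln\varrho$. The pair $(W,\nu)$ again solves \eqref{weyl}, and
\be
 4\,\d s^2=\Xi^2\left[-e^{2W}\d t^2+e^{2\nu-2W}(\d\varrho^2+\d\zeta^2)\right]+\Xi^{-2}\varrho^2e^{-2W}\d(4\phi)^2 ,
 \label{GHform}
\ee
with $\Xi=1+\varrho^2e^{-2W}$. On the regular segment $x=1$, $\eta<s_-$ one has $e^\nu=4$. Furthermore $W=\psi_S+W_e$, where
\be
 W_e=\ln\left[(1+x)\sqrt{1+\eta^2}\right]+\frac1{2\pi}\int_{s_-}^{s_+}\left[\frac{\pi-\sigma}{R_s}+\frac{sh+x(1+\eta h)}{1+s^2}\right]\d s
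\ee
is smooth and harmonic near the rod.

With $\Xi$ replaced by 1, \eqref{GHform} is a distorted Schwarzschild metric. Geroch and Hartle \cite{GH} showed that if $W_e$ takes the same value $W_0$ at the two ends of the rod, and the axis is regular on one side, then the axis is regular on both sides and the metric extends smoothly through a non-degenerate horizon of spherical topology. The same then holds for \eqref{GHform} and its Maxwell field. This is because $\Xi-1$ is the squared norm of $\pa_\phi$ in the vacuum metric, and $A_\phi\d\phi$ is $-2/\Xi$ times the corresponding Killing one-form, so both are smooth.

It remains to satisfy the condition on $W_e$. On $x=1$ we have
\[
 \frac{\pi-\sigma}{R_s}=q(\eta,s)\equiv\frac{\arctan\eta-\arctan s}{\eta-s} ,
\]
so by \eqref{PJ} the difference of $W_e$ between the two ends of the rod is
\be
 {\cal B}(l,m)=\int_{s_-}^{s_+}\left[\frac{\eta}{1+\eta^2}+\frac{\beta h+q(\eta,s_-)-q(\eta,s_+)}{2\pi}\right]\d\eta .
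 \label{balance}
\ee
For $l=0$ the odd terms drop out and ${\cal B}=\beta m/2>0$. For $l=-m$, put $n=2m$ and $L=\frac12\ln(1+n^2)$. Since $q$ is the mean of $(1+\xi^2)^{-1}$ over $\xi$ between its arguments, $q(\eta,-n)\le q(\eta,0)$ on $[-n,0]$. With $\beta=\arctan n$ we obtain
\[
 {\cal B}\le-L+\frac{\beta}{2\pi}\left(L+n\operatorname{arccot}n\right)\le-\frac34L+\frac14\min(n^2,1)<0 .
\]
The last step uses $L\ge\frac12\ln2\,\min(n^2,1)$ and $\ln2>\frac23$. By continuity, {\em for every $m>0$ there is an $l\in(-m,0)$ with ${\cal B}=0$}. We choose such an $l$ from now on.

The solution is then smooth on the horizon and at every point of the exterior with finite $\eta$. The black hole is uncharged, because the field is purely magnetic and $A_\phi=0$ on both adjacent axis segments. On the rod $\varrho e^{\nu-2W}=16me^{-2W_0}$ \cite{GH}, so the horizon area is $64\pi m^2e^{-2W_0}$. As $m\to0$, one has $W_e\to\ln2$ and $\Xi\to1$ at distances of order $m$ from the rod, and \eqref{GHform} approaches the Schwarzschild metric of mass $m$. For $m=0$ the solution is the LCBR universe.

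\section{Ultrarelativistic boost}
\label{sec_boost}

\subsection{The limiting metric}

The AdS$_2$ factor of the background is the hyperboloid
\[
 Z_0=\sqrt{1+\eta^2}\cos t, \qquad Z_1=\eta, \qquad Z_2=\sqrt{1+\eta^2}\sin t .
\]
We use the same boost and mass scaling as \cite{OA}. The null coordinates of the boosted frame are $U=\e(Z_1+Z_0)/\sqrt2$ and $V=\e^{-1}(Z_1-Z_0)/\sqrt2$, and we let
\be
 m=\e p, \qquad \e\to0,
\ee
with $p>0$ fixed. Since $|l|<m$, it follows that $\beta/\e\to2p$.

Let $\bar\gamma(\eta)=\gamma(\eta,-1)=2\psi(\eta,-1)$, and define $(u,v)$ by
\be
 \eta=\frac u\e, \qquad t=\e v-\frac\pi2+\int_0^\eta\frac{e^{\bar\gamma}\,\d\eta}{1+\eta^2} .
 \label{uv}
\ee
In the background, where $\bar\gamma=0$, this gives $U=\sqrt2u$, $V=(\frac12uv^2-v)/\sqrt2$ and $Z_2=uv-1$ up to $O(\e^2)$. Thus $(u,v)$ is a chart of the boosted frame containing the null line $U=0$, $Z_2=-1$. The factor $e^{\bar\gamma}$ only shifts $v$ by a function of $u$ and $\e$, and plays the role of the logarithmic subtraction of \cite{AS}. With $\lambda=\sqrt{u^2+\e^2}$, the metric becomes exactly
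\be
 \d s^2=\Lambda^2\left[-\lambda^2\d v^2-2e^{\bar\gamma}\d u\d v+\frac{e^{2\gamma}-e^{2\bar\gamma}}{\lambda^2}\d u^2+e^{2\gamma}\d\theta^2\right]+\Lambda^{-2}\sin^2\theta\,\d\phi^2 .
 \label{boosted}
\ee

All estimates below are uniform for bounded $u$ and $-1\le x\le x_0<1$, and remain true after differentiation in $x$. Let $\Theta$ be the step function and $u_+=u\Theta(u)$. By \eqref{bounds}, $P/\e$ is bounded, and
\be
 J=O(\e^4/\lambda^3), \qquad P/\e\to p\,\Theta(u) \quad (u\ne0).
\ee
Equations \eqref{psieta}--\eqref{gx} then give
\begin{align}
 \psi_u&=x\frac P\e+O(\e^2/\lambda^2), \qquad \gamma_u=-2\frac P\e-u(1-x^2)\frac{P^2}{\e^2}+O(\e), \label{uder}\\
 \frac{\gamma_x}{\lambda^2}&=\frac{2J}{\e^2}+x\frac{P^2}{\e^2}+O(\e^2/\lambda^2). \label{xder}
\end{align}
At $u=0$, the functions $\psi$, $\bar\gamma$ and $\gamma_x$ are $O(\e)$, and hence so is $\gamma$. The right-hand sides of \eqref{uder} are bounded and converge for $u\neq0$. Integrating them gives the uniform limits
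\be
 \psi\to pu_+x, \qquad \gamma\to-2pu_+-\tfrac12p^2u_+^2\sin^2\theta .
 \label{limits}
\ee

The impulse comes from the term $2J/\e^2$ in \eqref{xder}. This term is $O(\e^2/\lambda^3)$, so its absolute integral over $u$ is bounded and concentrates at $u=0$. Its weight can be found exactly. Integrating \eqref{identity} over $\eta$ gives
\[
 \pa_x\left[(1-x^2)\int_{-\infty}^{\infty}J\,\d\eta\right]=P\Big|_{\eta=-\infty}^{\eta=+\infty}=\frac\beta2 .
\]
Because there is no source at the antipode, the bracket vanishes at $x=-1$. Therefore
\be
 \int_{-\infty}^\infty\frac{2J}{\e^2}\,\d u=\frac{\beta}{\e(1-x)}\to\frac{2p}{1-x} .
\ee
Integrating \eqref{xder} from $x=-1$ we obtain, in the sense of measures in $u$,
\be
 \frac{\gamma-\bar\gamma}{\lambda^2}\to H\delta(u)-\tfrac12p^2\sin^2\theta\,\Theta(u), \qquad H=-2p\ln\frac{1-\cos\theta}{2} .
 \label{H}
\ee
The component $g_{uu}$ of \eqref{boosted} is the left-hand side of \eqref{H} multiplied by $\Lambda^2(e^{2\gamma}-e^{2\bar\gamma})/(\gamma-\bar\gamma)$. By \eqref{limits}, this factor converges uniformly to a continuous function equal to 2 at $u=0$. The ultrarelativistic limit is therefore
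\be
\begin{split}
 \d s^2={}&\Lambda^2\left[-u^2\d v^2-2e^{-2pu_+}\d u\d v+\frac{e^{2\gamma}-e^{-4pu_+}}{u^2}\d u^2+e^{2\gamma}\d\theta^2\right]\\
 &+\Lambda^{-2}\sin^2\theta\,\d\phi^2+2H\delta(u)\d u^2 ,
\end{split}
\label{final}
\ee
where $H$ is given by \eqref{H},
\be
 \Lambda=\cosh(pu_+x)+x\sinh(pu_+x), \qquad \gamma=-2pu_+-\tfrac12p^2u_+^2\sin^2\theta ,
 \label{final2}
\ee
and $A_\phi$ is \eqref{Lambda} with $\psi=pu_+x$.

\subsection{The source of the wave}
\label{subsec_source}

Convergence of a metric as a distribution does not control its curvature. We now show that the convergence is much stronger in coordinates modelled on Penrose's continuous coordinates for impulsive waves \cite{Penrose}.

For $\e>0$ define
\be
 S=\int_{-1}^u\frac{e^\gamma-e^{\bar\gamma}}{\lambda^2}\,\d u, \qquad f=\pa_\theta S ,
\ee
with the integral taken at fixed $\theta$. By \eqref{xder}, $S$ and its $x$-derivatives are bounded and converge for $u\neq0$, and $f_u=O(1+\e^2/\lambda^3)$. The limit of $f$ is $0$ for $u<0$ and $H_\theta+O(u)$ for $u>0$. Introduce $\vartheta$ and $\hat v$ by $\theta=\theta(u,\vartheta)$ and $v=\hat v+S+Y(u,\vartheta)$, where
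\be
 \theta_u=e^{-\gamma}f, \qquad Y_u=-\tfrac12e^{-\gamma}f^2, \qquad \theta(0,\vartheta)=\vartheta, \qquad Y(0,\vartheta)=0 .
 \label{flow}
\ee
The vector field $e^{-\gamma}f\pa_\theta$ is smooth at the antipode, since $S$ is smooth in $x$. On any closed cap $\vartheta\ge\vartheta_0>0$, the solution of \eqref{flow} exists for $u$ in an interval independent of $\e$. By Gronwall's inequality it converges uniformly as $\e\to0$, together with its $\vartheta$-derivatives. Substitution in \eqref{boosted} gives
\be
\begin{split}
 \d s^2&=\Lambda^2\left[-\lambda^2\omega^2-2e^\gamma\d u\,(\d\hat v+Y_\vartheta\d\vartheta)+e^{2\gamma}\theta_\vartheta^2\,\d\vartheta^2\right]+\Lambda^{-2}\sin^2\theta\,\d\phi^2 ,\\
 \omega&=\d\hat v+(Y_\vartheta+f\theta_\vartheta)\d\vartheta+\tfrac12e^{-\gamma}f^2\d u .
\end{split}
\label{continuous}
\ee

The only function in \eqref{continuous} whose $u$-derivative is not uniformly bounded is $f$. It always comes with a factor $\lambda^2$, and $\lambda^2f_u$ is bounded. Together with \eqref{uder}, this shows that the metric and the potential converge uniformly, while their first derivatives stay bounded and converge for $u\ne0$. The metric is uniformly non-degenerate for small $|u|$. Hence the Christoffel symbols and $F_{\mu\nu}$ converge in $L^2_{\rm loc}$, and the terms quadratic in them converge in $L^1_{\rm loc}$ (cf.\ \cite{GT}). The limit is therefore a Lipschitz solution of the {\em source-free} Einstein--Maxwell equations, in the sense of distributions, across the whole front except the pole $\theta=0$. In particular, there is no particle at the antipode.

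To find the source at $\theta=0$, expand the limit of \eqref{continuous} at $u=0$. For $u<0$ it is $-u^2\d\hat v^2-2\d u\d\hat v+\d\Omega^2$. For $u>0$, the components $g_{\hat v\hat v}$ and $g_{\hat v\vartheta}$ are $O(u^2)$, and the angular metric is
\[
 \left[1+2u(H_{\theta\theta}+px^2-2p)\right]\d\vartheta^2+\left[1+2u(H_\theta\cot\theta-px^2)\right]\sin^2\vartheta\,\d\phi^2+O(u^2).
\]
Since $\pa_ug_{\hat v\hat v}$ and $\pa_ug_{\hat vA}$ do not jump, the null junction conditions \cite{BI} give no surface pressure or current. The only singular Ricci component is $R_{uu}=-\frac12g^{AB}[\pa_ug_{AB}]\delta(u)$, where $A,B$ are angular indices and the brackets denote the jump. The front thus carries $T_{uu}=\mu\,\delta(u)$ with
\be
 8\pi\mu=2p-\Delta_{S^2}H .
 \label{mu}
\ee
This relation is exact and linear in $H$, and it holds equally when $H(\theta)$ is replaced by any smooth profile. As for the Aichelburg--Sexl metric, we define the source at the pole by smoothing $H$, or equivalently by reading \eqref{mu} distributionally. Let $\delta_N$ be the unit point mass at $\theta=0$. Since $\Delta_{S^2}\ln(1-x)=4\pi\delta_N-1$, we conclude that
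\be
 T_{uu}=p\,\delta(u)\,\delta_N .
 \label{source}
\ee

\section{Discussion}
\label{sec_disc}

The spacetime \eqref{final} describes a single null particle of energy $p>0$, located on a non-expanding spherical front. The coordinate $u$ increases to the future across the front, and the region $u<0$ ahead of it is exactly LCBR. Behind it, the coordinate $\tau=v+\int e^{-2pu}u^{-2}\d u$ puts the metric in the form
\be
 \d s^2=\Lambda^2\left[-u^2\d\tau^2+e^{2\gamma}\left(\frac{\d u^2}{u^2}+\d\theta^2\right)\right]+\Lambda^{-2}\sin^2\theta\,\d\phi^2 ,
\ee
with \eqref{final2}. This is again of the type \eqref{weylform}, now with $\varrho=u\sin\theta$, $\zeta=u\cos\theta$ and $\chi=\operatorname{artanh}x+p\zeta$. Its spheres have area $4\pi[1-2pu+O(u^2)]$, and they shrink to zero area as $u\to\infty$, which is the image of the singular end.

The LCBR radius is restored by multiplying the metric by $b^2$, dividing $u$, $v$ and $p$ by $b$, and writing $\theta=\rho/b$. Then $H=-4p\ln\sin(\rho/2b)$, and the distortion behind the front depends on $pu/b^2$. For $b\to\infty$ the distortion disappears. After a constant is dropped from $H$, one is left with the Aichelburg--Sexl wave $-8p\ln\rho\,\delta(u)\d u^2$ in flat space.

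In our coordinates, the profile of \cite{OA} for $l=0$ is
\[
 2p\ln\frac{1+x}{1-x}=H(x)-H(-x) .
\]
It is our profile plus that of an image particle of energy $-p$. The constant terms in \eqref{mu} cancel between the two, which explains why that wave leaves the background unchanged.

For a source of positive energy, some change is unavoidable, whatever the geometry behind the front and however it is attached. The junction conditions \cite{BI} state that the expansion of the null rays crossing a section of the front orthogonally jumps by $-8\pi\mu$. Ahead of the front, this expansion vanishes for the sections $v=\mbox{const}$. If $\mu\ge0$ and $\mu\not\equiv0$, it is therefore non-positive and not identically zero just behind the front. In the LCBR universe, however, the expansion for a section $v=K(\theta,\phi)$ of $u=0$ is a positive multiple of $\Delta_{S^2}K$, which either vanishes or changes sign.

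The same mechanism gives one-particle waves between spherically symmetric regions. Take
\be
 \d s^2_\pm=-\frac{u^2}{r^2}\d v_\pm^2-2\d u\d v_\pm+r^2\d\Omega^2, \qquad r=1-p_\pm u \qquad (\pm u>0),
 \label{RN}
\ee
with $A_\phi=x-1$. This is LCBR if $p_\pm=0$. Otherwise it is the extremal Reissner--Nordstr\"om metric of unit mass, with null coordinate $v_\pm/p_\pm$. Join the two sides by $v_+=v_-+H(\theta,\phi)$. The metric becomes continuous if, for $u>0$, one sets $v_+=v_-+H+\frac12u|\nabla H|^2$ and displaces the angles by $u\nabla H$. The pull-backs of $F$ and ${*F}$ to the front agree, so there is no surface charge or current, and the computation leading to \eqref{mu} gives
\be
 8\pi\mu=2(p_+-p_-)-\Delta_{S^2}H .
\ee
Particles with arbitrary energies $p_i>0$ at arbitrary points ${\bf n}_i\in S^2$ are thus described by
\be
 H=-2\sum_ip_i\ln(1-{\bf n}\cdot{\bf n}_i), \qquad p_+-p_-=\sum_ip_i .
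\ee

For $p_->0$ these particles travel on the future horizon of an extremal black hole. Sfetsos \cite{Sfetsos} found no one-particle solution there because his ansatz only shifts the null coordinate, whereas here it is also rescaled by $p_-/p_+$. Such rescalings belong to the general freedom in joining spacetimes along Killing horizons \cite{BO,MM}. In spherical symmetry, Zaslavskii \cite{Zaslavskii} had noted that a null junction between the LCBR and extremal Reissner--Nordstr\"om metrics cannot be smooth.

We have obtained the waves \eqref{RN} only by matching. Whether they too are ultrarelativistic limits of black holes remains open, as does the extension of section~\ref{sec_static} to rotating black holes.

\end{document}
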